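\documentclass[aps, pra, twocolumn]{revtex4-2}

\usepackage{amsmath, amssymb, braket}
\usepackage{hyperref}

\newcommand{\gtwo}{g^{(2)}(0)}
\newcommand{\eps}{\epsilon}
\newcommand{\dd}[1]{\langle\!\langle #1 \rangle\!\rangle}

\begin{document}
\title{Magnon blockade beyond the linear purity--occupation law in a hybrid quantum system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We analyze magnon blockade for one superconducting qubit coupled to several yttrium iron garnet spheres.
Under weak driving, the correlation $\gtwo$ of a driven sphere falls at best in proportion to its occupation $n$, however many spheres are added.
We instead keep the qubit partly saturated and lower $n$ by broadening the magnon lines, and we solve the master equation in this regime with error bounds that include all quantum jumps.
For qubit decay rate $\gamma$ and coupling $g$, a collective mode of two spheres has a correlation of order $(\gamma\sqrt{n}/g+n)^{5}$.
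This gives $\gtwo\propto n^{5/2}$ at arbitrarily weak coupling, and $\gtwo\propto n^{5}$ if the qubit has no intrinsic decay.
Three spheres give the $n^{5/2}$ law with a single drive whose strength needs no tuning.
We prove that no fixed array of spheres improves either exponent in this regime.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}
Hybrid devices that join superconducting circuits to collective excitations of solids allow quantum control of macroscopic objects.
Magnons in yttrium iron garnet (YIG) are well suited to this purpose.
Their frequency is set by a magnetic field, they couple coherently to a qubit through virtual cavity photons \cite{Tabuchi}, and their linewidth can be increased by the Purcell effect \cite{Zhang}.

A steady source of single magnons requires blockade, that is, the suppression of magnon pairs.
Blockade can result from an anharmonic spectrum \cite{LiuXiongWu}, or from destructive interference \cite{Xie} as in unconventional photon blockade \cite{Liew, Bamba}.
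At strong coupling, Jin and Jing obtained bright and pure magnon states by optimizing two drives \cite{JinJing}.
At weak coupling, Gupta, Kalita and Sarma \cite{Gupta} showed that one drive suffices when two YIG spheres share a qubit, and they derived the condition that cancels the two-magnon amplitude at leading order in the drive.

The quality of such a source depends on the residual correlation $\gtwo$ at a given occupation $n$.
Lemonde, Didier and Clerk found $\gtwo\propto n$ for interference blockade \cite{Lemonde}.
Abd-Rabbou and Qiao recently proved that a weakly driven mode coupled to one two-level emitter cannot do better, and that quantum jumps contribute to the prefactor \cite{AbdRabbou}.
Steeper laws have been obtained with further resources.
Building on a three-body coupling to two emitters \cite{ZhaoLi}, Liu \textit{et al.} used a shelving level to reach $\gtwo\propto n^{3}$ in the absence of intrinsic relaxation \cite{Shelving}.

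Here we show that one qubit and two spheres, coupled as in Ref. \cite{Gupta}, give $\gtwo\propto n^{5/2}$ with intrinsic relaxation and $\gtwo\propto n^{5}$ without it.
The bound of Ref. \cite{AbdRabbou} concerns a vanishing drive at fixed linewidths.
We avoid it by keeping the qubit excited and increasing the magnon linewidth.
The scheme combines three known ideas: the bad-cavity limit \cite{Rice}, the correction of filtered fluorescence by a coherent field \cite{Lopez}, and the phased sum of detuned modes used in array filters \cite{Ngaha}.
Our contribution is to find the conditions that cancel the pair amplitudes for \emph{every} state of the qubit, to solve them, and to prove that the remaining jump contribution cannot be cancelled.

Section \ref{sec:model} defines the model, bounds the weakly driven schemes and states the broadband solution.
Section \ref{sec:results} applies it to one, two and three spheres and discusses its limits.
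We conclude in Sec. \ref{sec:conclusion}.
The proofs are in the appendices.
All numbers are evaluations of the formulas given here, and no simulation is used.

\section{Model}
\label{sec:model}
A qubit with lowering operator $\sigma$ is coupled to the modes $m_{1},\dots,m_{N}$ of $N$ spheres.
In the frame of the drive, with $\hbar=1$,
\begin{align}
H={}&\delta_{q}\sigma^{\dagger}\sigma+\sum_{j}\left[\delta_{j}m_{j}^{\dagger}m_{j}+g_{j}(\sigma^{\dagger}m_{j}+\sigma m_{j}^{\dagger})\right]\nonumber\\
&+\Big(\mathcal{E}_{q}\sigma^{\dagger}+\sum_{j}\mathcal{E}_{j}m_{j}^{\dagger}+\mathrm{H.c.}\Big).
\label{eqn:h}
\end{align}
At zero temperature the state obeys
\begin{equation}
\dot{\rho}=-i[H,\rho]+\gamma\mathcal{D}[\sigma]\rho+\kappa\sum_{j}\mathcal{D}[m_{j}]\rho,
\label{eqn:master}
\end{equation}
where $\mathcal{D}[o]\rho=o\rho o^{\dagger}-\{o^{\dagger}o,\rho\}/2$.
Reference \cite{Gupta} treats $N=2$ with the single drive $\mathcal{E}_{1}$.
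We write $g^{2}=\sum_{j}g_{j}^{2}$, $\Delta_{j}=\delta_{j}-i\kappa/2$ and $\Delta_{q}=\delta_{q}-i\gamma/2$.

The observed mode is $M=\sum_{j}v_{j}m_{j}$, with $\sum_{j}|v_{j}|^{2}=1$.
It is selected by combining the fields radiated by the spheres with weights $v_{j}$.
In a steady state,
\begin{equation}
n=\braket{M^{\dagger}M},\qquad \gtwo=\braket{M^{\dagger2}M^{2}}/n^{2}.
\end{equation}

\subsection{Bound under weak driving}
\label{sec:weak}
Let $M=m_{1}$ be a driven sphere with $g_{1}\neq0$.
Stationarity of $\braket{m_{1}^{2}}$ and $\braket{\sigma m_{1}^{2}}$ gives the exact relations
\begin{align*}
\Delta_{1}\braket{m_{1}^{2}}+\mathcal{E}_{1}\braket{m_{1}}+g_{1}\braket{\sigma m_{1}}&=0,\\
(2\Delta_{1}+\Delta_{q})\braket{\sigma m_{1}^{2}}+2\mathcal{E}_{1}\braket{\sigma m_{1}}&=\braket{\sigma_{z}Vm_{1}^{2}},
\end{align*}
with $V=\mathcal{E}_{q}+\sum_{j}g_{j}m_{j}$.
Eliminating $\braket{\sigma m_{1}}$ yields $\braket{Tm_{1}^{2}}=2\mathcal{E}_{1}^{2}\braket{m_{1}}/g_{1}$, where
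\begin{equation*}
T=(2\Delta_{1}+\Delta_{q})\sigma-\sigma_{z}V-2\mathcal{E}_{1}\Delta_{1}/g_{1}.
\end{equation*}
The Cauchy--Schwarz inequality then gives, at any drive,
\begin{equation}
\braket{m_{1}^{\dagger2}m_{1}^{2}}\geq\frac{4|\mathcal{E}_{1}|^{4}|\braket{m_{1}}|^{2}}{g_{1}^{2}\braket{TT^{\dagger}}}.
\end{equation}
Let all drives tend to zero in fixed ratios, with a nonzero linear response of $m_{1}$.
The state tends to the vacuum and $|\braket{m_{1}}|^{2}/n\to1$, so
\begin{equation}
\liminf\frac{\gtwo}{n}\geq\frac{4\lim|\mathcal{E}_{1}/\braket{m_{1}}|^{4}}{g_{1}^{2}\left(|2\Delta_{1}+\Delta_{q}|^{2}+g^{2}\right)}.
\label{eqn:linear}
\end{equation}
The single-emitter bound of Ref. \cite{AbdRabbou} thus survives the addition of any number of spheres.

The resonant optimum of Ref. \cite{Gupta} has $\gamma=1.11\kappa$, $g_{1}=0.8\kappa$ and $g_{2}=0.161g_{1}$.
There $|\mathcal{E}_{1}/\braket{m_{1}}|\to1.588\kappa$, and the right side of Eq. \eqref{eqn:linear} is $12.9$.

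\subsection{Solution in the broadband regime}
\label{sec:broad}
The displacement $m_{j}\to m_{j}-\mathcal{E}_{j}/\Delta_{j}$ removes the drives on the spheres exactly.
It leaves a qubit drive $\Omega$ and turns the observed mode into $M=\alpha+\sum_{j}v_{j}m_{j}$, where
\begin{equation}
\Omega=\mathcal{E}_{q}-\sum_{j}\frac{g_{j}\mathcal{E}_{j}}{\Delta_{j}},\qquad
\alpha=-\sum_{j}\frac{v_{j}\mathcal{E}_{j}}{\Delta_{j}}.
\end{equation}
We choose the overall phase so that $\Omega>0$.
Two suitable drives set $\Omega$ and $\alpha$ independently, and a single drive on the qubit gives $\alpha=0$.

By an \emph{array} we mean a choice of $N$, $v_{j}$, $b_{j}=g_{j}/g$ and $p_{j}=1/2+i\delta_{j}/\kappa$ with nonzero static response $\chi=\sum_{j}v_{j}b_{j}/p_{j}$.
The \emph{broadband regime} is the limit
\begin{equation}
\eps=\frac{\gamma}{\kappa}+\frac{g^{2}}{\kappa^{2}}\to0,\qquad
\frac{\Omega}{\kappa}\asymp\eps,\qquad \frac{\delta_{q}}{\kappa}=O(\eps),
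\label{eqn:regime}
\end{equation}
for a fixed array.
Here $x\asymp y$ means that $x/y$ lies between two positive constants.
Constants may depend on the array and on the bounds in Eq. \eqref{eqn:regime}, but not on $g/\gamma$.
Up to $O(\eps)$, the qubit population is
\begin{equation}
P=\frac{\Omega^{2}}{\kappa^{2}|\Lambda|^{2}+2\Omega^{2}},\qquad
\Lambda=\lambda+\frac{g^{2}}{\kappa^{2}}\sum_{j}\frac{b_{j}^{2}}{p_{j}},
\label{eqn:P}
\end{equation}
with $\lambda=(\gamma/2+i\delta_{q})/\kappa$, so that $P\asymp1$.

The array enters through its normalized impulse response,
\begin{equation}
h(s)=\frac{1}{\chi}\sum_{j}v_{j}b_{j}e^{-p_{j}s},\qquad S(s)=\int_{s}^{\infty}h,
\end{equation}
and the integrals over $s>0$
\begin{equation*}
I_{1}=\int S,\quad I_{2}=\int sS,\quad J_{1}=\int S^{2},\quad J_{2}=\int sS^{2}.
\end{equation*}
Define $a=I_{1}-J_{1}$ and
\begin{subequations}
\label{eqn:F}
\begin{align}
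F_{e}&=J_{1}^{2}-2J_{2},\\
F_{g}&=(2I_{1}-J_{1})^{2}-4I_{2}+2J_{2}.
\end{align}
\end{subequations}

We can now state the solution, which is proved in Appendices \ref{app:adiabatic} and \ref{app:optimal}.
The smallest correlation over all $\alpha$ is
\begin{equation}
\gtwo=\frac{\Omega^{4}}{\kappa^{4}P}\left[|F_{g}|^{2}+|F_{e}|^{2}+O(\eps)\right].
\label{eqn:fourth}
\end{equation}
It is reached at $\alpha=g\Omega\chi[a+O(\eps)]/\kappa^{2}$, where
\begin{equation}
n=\frac{g^{2}|\chi|^{2}P}{\kappa^{2}}\left[1+O(\eps)\right].
\label{eqn:n}
\end{equation}
If the array satisfies the \emph{blockade conditions}
\begin{equation}
F_{g}=F_{e}=0,
\label{eqn:optimal}
\end{equation}
the smallest correlation is instead
\begin{align}
\gtwo&=\frac{\Omega^{4}\mathcal{W}}{\kappa^{4}P}\left[1+O(\eps^{1/2})\right],
\label{eqn:fifth}\\
\mathcal{W}&=\frac{\gamma}{\kappa}\|\Phi\|^{2}+\sum_{j}\frac{g_{j}^{2}}{\kappa^{2}}\left(\|\Phi_{j}\|^{2}+|\Phi_{j}(0)|^{2}\right).\nonumber
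\end{align}
The norms are those of $L^{2}(0,\infty)$, and $\Phi_{j}(s)=\int_{0}^{\infty}e^{-p_{j}u}\Phi(s+u)\,du$.
With $Q=1-S$, the function $\Phi$ is fixed by $\Phi(0)=0$ and
\begin{equation}
\Phi'=4yQ-4\int_{0}^{s}Q^{2},\qquad y=J_{1}-s+2\int_{0}^{s}Q.
\label{eqn:Phi}
\end{equation}
Equation \eqref{eqn:fifth} is attained whenever
\begin{equation}
\alpha=\frac{g\Omega\chi}{\kappa^{2}}\left[a+\frac{rg^{2}}{2\kappa^{2}}+O(\eps^{2})\right],
\label{eqn:alpha}
\end{equation}
where $r$ is a constant of the array given in Eq. \eqref{eqn:r}.

These formulas have a simple interpretation.
To create a pair, the qubit must be re-excited within the magnon lifetime, which gives an amplitude of relative order $\eps$.
The field $\alpha$ cancels this amplitude.
At order $\eps^{2}$ two more amplitudes appear, $F_{g}$ and $F_{e}$, in which the qubit starts and ends in its ground or its excited state.
Interference between the spheres cancels both.
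What remains are events with a third emission during the same short interval.
Their amplitude is $\Phi(s)$, where $s/\kappa$ is the time from that emission to the detection of the pair.

\section{Results}
\label{sec:results}
We now hold $g$ and $\gamma$ fixed and increase $\kappa$.
Equation \eqref{eqn:n} gives $\eps\asymp\gamma\sqrt{n}/g+n$.
At a given $n$, a larger linewidth also raises the emitted flux $\kappa n$.

\subsection{Antibunching with one sphere}
One resonant sphere has $S=e^{-s/2}$, so $\chi=2$, $a=1$, $F_{e}=-1$ and $F_{g}=-5$.
For $\gamma>0$ and $\delta_{q}=0$, Eq. \eqref{eqn:P} gives $\Omega^{2}\simeq\gamma^{2}P/[4(1-2P)]$.
Eliminating $\kappa$ from Eqs. \eqref{eqn:fourth} and \eqref{eqn:n}, we find
\begin{equation}
\gtwo\simeq\frac{13(\gamma/g)^{4}n^{2}}{128P(1-2P)^{2}}=\frac{351}{256}\left(\frac{\gamma}{g}\right)^{4}n^{2}.
\label{eqn:one}
\end{equation}
The last form holds at the optimum $P=1/6$, or $\Omega=\gamma/4$.
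This already improves on the linear law.
A single sphere cannot satisfy Eq. \eqref{eqn:optimal} at any detuning, because $F_{e}=-1/(4p_{1}^{2})$.

\subsection{Antibunching with two spheres}
Two spheres do satisfy the blockade conditions.
Appendix \ref{app:designs} reduces the conditions to
\begin{equation}
3z^{4}+14z^{3}+60z^{2}-192z-128=0.
\label{eqn:quartic}
\end{equation}
The root $z=2.29537\ldots$ corresponds to
\begin{gather}
g_{1}=g_{2},\qquad \delta_{1}=-\delta_{2}\approx0.392\kappa,\nonumber\\
v_{1}=v_{2}^{*}=e^{i\phi}/\sqrt{2},\qquad \phi\approx104.0^{\circ}.
\label{eqn:two}
\end{gather}
We show in Sec. \ref{sec:limits} that $\mathcal{W}\asymp\eps$.
Equation \eqref{eqn:fifth} therefore gives our main result,
\begin{equation}
\gtwo\asymp\left(\frac{\gamma}{g}\sqrt{n}+n\right)^{5}.
\label{eqn:main}
\end{equation}
A qubit that decays only through the spheres gives $\gtwo\asymp n^{5}$.
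For any $\gamma>0$ and $g>0$,
\begin{equation}
\gtwo\simeq\frac{\|\Phi\|^{2}}{|\chi|^{5}}\,\frac{\gamma(\gamma^{2}/4+\delta_{q}^{2})^{2}}{g^{5}P^{3/2}(1-2P)^{2}}\,n^{5/2}.
\label{eqn:prefactor}
\end{equation}
The second fraction has its minimum, $1.93(\gamma/g)^{5}$, at $\delta_{q}=0$ and $P=3/14$.
The array \eqref{eqn:two} has $\chi\approx0.643$ and $\|\Phi\|^{2}\approx10.8$, so that $\gtwo\approx190(\gamma/g)^{5}n^{5/2}$.

The values of Ref. \cite{Gupta} are $\gamma/2\pi\approx2.0$ MHz and $g/2\pi\approx1.46$ MHz.
With these, $n=10^{-4}$ requires $\kappa/2\pi\approx43$ MHz, and the leading term is $\gtwo\approx10^{-7}$.
At the same occupation, the leading-order bound \eqref{eqn:linear} for the operating point of Ref. \cite{Gupta} is $1.3\times10^{-3}$.
Equation \eqref{eqn:one} gives a value similar to the two-sphere one here, but needs $\kappa/2\pi\approx120$ MHz.
The two-sphere leading term is the smaller of the two for $n\lesssim5\times10^{-5}(g/\gamma)^{2}$.

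\subsection{Antibunching with a single drive}
A practical merit of Ref. \cite{Gupta} is that it needs one drive.
We can keep this feature by imposing $a=0$ along with Eq. \eqref{eqn:optimal}.
Appendix \ref{app:designs} proves that three spheres admit an exact solution, with
\begin{align}
\delta_{j}/\kappa&\approx(1.056,\,0,\,-1.056),\nonumber\\
b_{j}^{2}=|v_{j}|^{2}&\approx(0.460,\,0.079,\,0.460),\\
\arg v_{j}&\approx(119.8^{\circ},\,0,\,-119.8^{\circ}).\nonumber
\end{align}
For fixed $g$ and $\gamma>0$ we have $g^{2}/\kappa^{2}=O(\eps^{2})$, so $\alpha=0$ satisfies Eq. \eqref{eqn:alpha}.
One drive on the qubit then gives Eq. \eqref{eqn:prefactor} for every fixed $\Omega>0$ and $\delta_{q}$.
The array does not depend on $g$, $\gamma$, $\Omega$ or $\delta_{q}$.

\subsection{Limits of the antibunching}
\label{sec:limits}
One might hope to cancel $\Phi$ as well by adding spheres.
Appendix \ref{app:bound} rules this out.
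There is an absolute constant $c_{0}>0$ such that every array obeying Eq. \eqref{eqn:optimal}, whatever its size, has
\begin{equation}
\|\Phi\|^{2}\geq c_{0}|\chi|^{5}.
\label{eqn:bound}
\end{equation}
Since $\Phi=p_{j}\Phi_{j}-\Phi_{j}'$, no $\Phi_{j}$ vanishes either, and hence $\mathcal{W}\asymp\eps$.
Arrays that violate Eq. \eqref{eqn:optimal} do worse, by Eq. \eqref{eqn:fourth}.
The exponents $5/2$ and $5$ are therefore optimal among all arrays in the broadband regime.
For $\gamma>0$, Eqs. \eqref{eqn:prefactor} and \eqref{eqn:bound} also bound the prefactor below, independently of $N$.
Direct hopping between the spheres, scaled with $\kappa$, does not help, because a unitary change of modes returns the model to Eqs. \eqref{eqn:h} and \eqref{eqn:master}.
We make no optimality claim outside the regime \eqref{eqn:regime}.

Pure dephasing weakens the result.
At a fixed dephasing rate and $\gamma>0$, our estimates give $\gtwo=O(n^{3/2})$, which is still faster than linear (Appendix \ref{app:optimal}).
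Thermal magnons and higher qubit levels are not included and will set floors in an experiment.
The results concern small $n$, so they do not replace the bright strong-coupling scheme of Ref. \cite{JinJing}.
They also concern zero delay, whereas Ref. \cite{Shelving} treats finite counting windows as well.

\section{Conclusion}
\label{sec:conclusion}
We have determined the best magnon antibunching that one driven qubit can produce in a broadband array of YIG spheres.
Two spheres replace the linear law of weakly driven blockade by $\gtwo\propto n^{5/2}$ at any coupling strength, and by $\gtwo\propto n^{5}$ when the qubit has no intrinsic decay.
Three spheres achieve the first of these laws with a single drive.
A third emission within the magnon lifetime prevents any fixed array from doing better in this regime.
Since the derivation uses only linear bosonic modes and one two-level system, it applies equally to photons and phonons.

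\appendix
\section{Adiabatic elimination with error bounds}
\label{app:adiabatic}
We work in the displaced frame and put $\bar{g}=g/\kappa$, $\bar{\gamma}=\gamma/\kappa$, $c=-i\bar{g}$ and $\theta=-i\Omega/\kappa$.
Thus $\bar{g}^{2},\bar{\gamma}\leq\eps$ and $|\theta|\asymp\eps$.
Throughout, $\rho$ is any steady state.

\emph{Populations.}
Let $P_{k,g}$ and $P_{k,e}$ be the probabilities of $k$ magnons in total, with the qubit in its ground or excited state.
Order these sectors as $(0,g),(0,e),(1,g),(1,e),\dots$.
The Hamiltonian joins only neighbors, and every jump moves down the list.
Across the cut below a sector, the coherent probability current is at most twice the norm of the coupling times the geometric mean of the two adjacent populations.
It must balance a downward current of at least $k\kappa$ times the upper population.
The coupling norms are $g\sqrt{k}$ and $\Omega$, so for $k\geq1$
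\begin{equation}
P_{k,g}\leq\frac{4\bar{g}^{2}}{k}P_{k-1,e},\qquad P_{k,e}\leq\frac{4|\theta|^{2}}{k^{2}}P_{k,g}.
\label{eqn:apriori}
\end{equation}

\emph{Exact equations.}
For bras $x,x'$ define $(x,x')=x\rho x'^{\dagger}$ and $\|x\|^{2}=(x,x)$.
Order symbols for bras refer to this seminorm.
The no-jump generator, in units of $\kappa$, is
\begin{align*}
K={}&-\sum_{j}p_{j}m_{j}^{\dagger}m_{j}-\lambda\sigma^{\dagger}\sigma+\theta(\sigma+\sigma^{\dagger})\\
&+c\sum_{j}b_{j}(\sigma^{\dagger}m_{j}+\sigma m_{j}^{\dagger}),
\end{align*}
and stationarity reads
\begin{align}
0={}&(xK,x')+(x,x'K)+\bar{\gamma}(x\sigma,x'\sigma)\nonumber\\
&+\sum_{j}(xm_{j},x'm_{j}).
\label{eqn:stat}
\end{align}

Let $G=\bra{0,g}$ and $E=W_{\emptyset}=\bra{0,e}$.
For a list $A$ of $k\geq1$ mode indices, let $m_{A}=\prod_{j\in A}m_{j}$ and $p_{A}=\sum_{j\in A}p_{j}$, and define
\begin{equation}
Gm_{A}=c^{k}\theta^{k-1}U_{A},\qquad Em_{A}=c^{k}\theta^{k}W_{A}.
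\end{equation}
By Eq. \eqref{eqn:apriori}, the scaled bras $G$, $E$, $U_{A}$ and $W_{A}$ are all $O(1)$.
They satisfy
\begin{subequations}
\label{eqn:rates}
\begin{align}
GK&=\theta E,\\
EK&=-\lambda E+\theta G-\bar{g}^{2}\sum_{j}b_{j}U_{j},\\
U_{A}K&=-p_{A}U_{A}+\sum_{j\in A}b_{j}W_{A\setminus j}+\theta^{2}W_{A},\\
W_{A}K&=-(p_{A}+\lambda)W_{A}+U_{A}-\bar{g}^{2}\sum_{j}b_{j}U_{Aj}.
\end{align}
\end{subequations}
The jumps act as
\begin{align}
G\sigma&=E,& Gm_{j}&=cU_{j},\nonumber\\
U_{A}\sigma&=\theta W_{A},& U_{A}m_{j}&=c\theta U_{Aj},\label{eqn:jumps}\\
W_{A}\sigma&=0,& W_{A}m_{j}&=c\theta W_{Aj},\nonumber
\end{align}
where the last line includes $W_{\emptyset}=E$.

\emph{A stability estimate.}
Suppose a finite column of bras obeys $ZK=-BZ+R$, where the fixed matrix $B$ has eigenvalues of positive real part.
Equation \eqref{eqn:stat} is then a Lyapunov equation for the matrix $(Z,Z)$, with solution
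\begin{align}
(Z,Z)={}&\int_{0}^{\infty}e^{-Bs}\Big[(R,Z)+(Z,R)+\bar{\gamma}(Z\sigma,Z\sigma)\nonumber\\
&+\sum_{j}(Zm_{j},Zm_{j})\Big]e^{-B^{\dagger}s}\,ds.
\label{eqn:lyap}
\end{align}
Taking the trace gives, for a constant $C$,
\begin{equation}
\|Z\|\leq C\Big(\|R\|+\bar{\gamma}^{1/2}\|Z\sigma\|+\sum_{j}\|Zm_{j}\|\Big).
\label{eqn:stable}
\end{equation}

\emph{Elimination.}
Collect in a column $X$ the $U_{A}$ with one to three indices and the $W_{A}$ with one or two.
Equations \eqref{eqn:rates} become
\begin{equation}
XK=-(B+\lambda\Pi+\bar{g}^{2}\mathcal{N})X+fE+O(\eps^{2}).
\end{equation}
Here $\Pi$ projects on the $W$ components, $\mathcal{N}$ places $\sum_{j}b_{j}U_{Aj}$ in the slot $W_{A}$, and $f$ has entries $b_{j}$ in the slots $U_{j}$.
The matrix $B$ holds the remaining terms of order one.
It is triangular with diagonal entries $p_{A}$.
Define
\begin{gather}
x_{0}=B^{-1}f,\qquad x_{1}=B^{-1}(\Lambda-\lambda\Pi-\bar{g}^{2}\mathcal{N})x_{0},\nonumber\\
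Y=X-(x_{0}+x_{1})E+\theta B^{-1}x_{0}G.
\label{eqn:Y}
\end{gather}
The $U_{j}$ entry of $x_{0}$ is $b_{j}/p_{j}$.
On substitution, the first-order terms in $E$ and $G$ cancel and leave $YK=-BY+R$.
The remainder $R$ is an $O(\eps)$ matrix times $Y$, plus scaled bras with $O(\eps^{2})$ coefficients.
Equation \eqref{eqn:jumps} gives $Y\sigma=O(\eps)$ and $Ym_{j}=O(\bar{g}\eps)$.
For small $\eps$, Eq. \eqref{eqn:stable} therefore implies
\begin{equation}
Y=O(\eps^{3/2}),\quad R=O(\eps^{2}),\quad Rm_{j}=O(\bar{g}\eps^{2}).
\end{equation}
Applying Eq. \eqref{eqn:stat} to the pairs $(Y,E)$ and $(Y,G)$, and inverting $B$, gives
\begin{equation}
(Y,E)=O(\eps^{2}),\qquad (Y,G)=O(\eps^{2}).
\label{eqn:orth}
\end{equation}

\emph{The qubit state.}
We now have $EK=-\Lambda E+\theta G+O(\eps^{2})$.
For the pairs $(E,E)$ and $(E,G)$, Eq. \eqref{eqn:stat} gives the Bloch equations
\begin{align*}
(E,E)\,\mathrm{Re}\,\Lambda&=\mathrm{Re}[\theta(G,E)]+O(\eps^{2}),\\
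\Lambda(E,G)&=\theta[(G,G)-(E,E)]+O(\eps^{2}).
\end{align*}
Also $(G,G)+(E,E)=1+O(\eps)$ and $\mathrm{Re}\,\Lambda\asymp|\Lambda|\asymp\eps$.
Hence, up to $O(\eps)$,
\begin{equation}
(E,E)=P,\qquad (G,E)=\Lambda P/\theta.
\label{eqn:bloch}
\end{equation}
The Gram matrix of $G$ and $E$ has determinant $P^{2}+O(\eps)$, so it is uniformly positive definite.

\emph{The jump sources.}
From here on we discard the three-index components of $Y$, which is allowed because $B$ is triangular.
Let $\Sigma$ move each $W_{A}$ entry to the slot $U_{A}$ and set the $W$ slots to zero.
Then
\begin{equation}
Y\sigma=\theta\xi E+O(\eps^{2}),\qquad \xi=\Sigma x_{0}+B^{-1}x_{0}.
\label{eqn:src1}
\end{equation}
Put $Z_{j}=Ym_{j}-c\theta b_{j}(B+p_{j})^{-1}\xi E$.
The commutator $[m_{j},K]=-p_{j}m_{j}+cb_{j}\sigma$ gives $Z_{j}K=-(B+p_{j})Z_{j}+O(\bar{g}\eps^{2})$.
Moreover, $Z_{j}/(c\theta)$ is a bounded combination of scaled bras other than $G$, so $Z_{j}\sigma$ and $Z_{j}m_{k}$ are $O(\bar{g}\eps^{2})$.
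Equation \eqref{eqn:stable} yields
\begin{equation}
Ym_{j}=c\theta b_{j}(B+p_{j})^{-1}\xi E+O(\bar{g}\eps^{2}).
\label{eqn:src2}
\end{equation}

\section{Derivation of the optimal correlation}
\label{app:optimal}
\emph{Coefficients.}
Contract each mode index of a column $x$ with $v_{j}/\chi$, and call the four results $[x]_{U}$, $[x]_{W}$, $[x]_{UU}$ and $[x]_{WW}$.
Integrating the triangular system $\dot{x}=-Bx$ from $x(0)=f$ gives
\begin{align}
[x]_{U}&=h(t),\qquad [x]_{W}=th(t),\nonumber\\
[x]_{UU}&=2h(t)\int_{0}^{t}(t-u)h(u)\,du,\label{eqn:impulse}\\
[x]_{WW}&=2h(t)\int_{0}^{t}u(t-u)h(u)\,du.\nonumber
\end{align}
We have $x_{0}=\int_{0}^{\infty}x\,dt$ and $B^{-1}x_{0}=\int_{0}^{\infty}tx\,dt$.
Write $\dd{\varphi}=\iint_{0<u<t}h(u)h(t)\varphi\,du\,dt$.
Then
\begin{gather*}
\dd{t-u}=\int QS=a,\qquad \dd{(t-u)^{2}}=2I_{2}-I_{1}^{2},\\
\dd{t^{2}-u^{2}}=2\int sQS=2(I_{2}-J_{2}).
\end{gather*}
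In particular $[x_{0}]_{U}=1$ and $[x_{0}]_{UU}=2a$.
The linear form $\ell(x)=[x]_{UU}-2a[x]_{U}$ thus annihilates $x_{0}$.
The same integrals give
\begin{align}
a^{2}-\ell(B^{-1}x_{0})&=F_{g},\nonumber\\
a^{2}-2a[x_{0}]_{W}+[x_{0}]_{WW}&=F_{e}.
\label{eqn:coef}
\end{align}
The column $B^{-1}\Pi x_{0}$ has entries $U_{j}=0$ and $W_{j}=b_{j}/p_{j}^{3}$, so $\ell(B^{-1}\Pi x_{0})=\dd{(t-u)^{2}}$.
It follows that
\begin{align}
\ell(x_{1})&=\lambda(F_{e}-F_{g})/2+\bar{g}^{2}r,\nonumber\\
r&=\ell\Big(B^{-1}\Big[\sum_{j}b_{j}^{2}/p_{j}-\mathcal{N}\Big]x_{0}\Big).
\label{eqn:r}
\end{align}

Next we evaluate $\Phi(s)=\ell(e^{-Bs}\xi)$.
Let
\begin{equation*}
L_{-}=\int_{0}^{s}(s-u)h(u)\,du,\quad L_{+}=\int_{s}^{\infty}(u-s)h(u)\,du.
\end{equation*}
The column $e^{-Bs}B^{-1}x_{0}=\int_{s}^{\infty}(t-s)x\,dt$ has $U$ contraction $L_{+}$ and $UU$ contraction $2\int_{s}^{\infty}(u-s)hL_{-}\,du$.
The column $e^{-Bs}\Sigma x_{0}$ has $U$ contraction $L_{+}$, and its $W_{j}$ entries are $s$ times its $U_{j}$ entries.
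Its $UU$ contraction consists of a freely decaying part $2\int_{s}^{\infty}(u-s)hL_{+}\,du$ and a driven part $2L_{-}L_{+}$.
Adding these terms,
\begin{equation*}
\Phi=-4aL_{+}+2L_{-}L_{+}+2\int_{s}^{\infty}(u-s)h\,(L_{-}+L_{+})\,du.
\end{equation*}
This gives $\Phi(0)=F_{e}-F_{g}$, $\Phi'(0)=0$ and $\Phi''=4hy-4QS$, with $y=L_{-}+L_{+}-a$.
Since $y(0)=J_{1}$ and $y'=2Q-1$, one integration gives Eq. \eqref{eqn:Phi}.

\emph{Locating the optimum.}
Write $\alpha=c\theta\chi\zeta$.
Exactly,
\begin{equation}
GM^{2}=c^{2}\chi^{2}\theta\left(\theta\zeta^{2}G+2\zeta[X]_{U}+[X]_{UU}\right).
\label{eqn:exact}
\end{equation}
The bracket equals $\theta\zeta^{2}G+2(\zeta+a)E+O(\eps+\eps|\zeta|)$.
Equation \eqref{eqn:apriori} gives $n=O(\bar{g}^{2}[1+\eps^{2}|\zeta|^{2}])$.
If $|\zeta+a|\geq C\eps$ with $C$ large, positive definiteness of the Gram matrix gives
\begin{equation}
\sqrt{\gtwo}\geq c_{1}\frac{\eps^{2}|\zeta|^{2}+C\eps^{2}}{1+\eps^{2}|\zeta|^{2}},
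\label{eqn:far}
\end{equation}
with $c_{1}>0$ independent of $C$.
This exceeds the values in Eqs. \eqref{eqn:fourth} and \eqref{eqn:fifth}.
It also shows that a coherent field large enough to make $n\gg\bar{g}^{2}$ keeps $\gtwo$ bounded away from zero.
We may therefore assume $\zeta=-a+O(\eps)$.
Then $GM=c\chi[E+O(\eps)]$, and the other sectors add $O(\bar{g}^{2}\eps^{2})$ to $n$.
This proves Eq. \eqref{eqn:n}.

\emph{The pair moment.}
Inserting a resolution of the identity and using Eq. \eqref{eqn:apriori},
\begin{align}
\braket{M^{\dagger2}M^{2}}={}&\|GM^{2}\|^{2}+\|EM^{2}\|^{2}\nonumber\\
&+\sum_{j}\|GM^{2}m_{j}\|^{2}+O(\bar{g}^{6}\eps^{6}).
\label{eqn:sum}
\end{align}
Set $\tau=2(\zeta+a)+\ell(x_{1})$.
Equations \eqref{eqn:Y} and \eqref{eqn:coef} give
\begin{align}
GM^{2}&=c^{2}\chi^{2}\theta\left[\tau E+\theta F_{g}G+\ell(Y)+O(\eps^{2})\right],\nonumber\\
EM^{2}&=c^{2}\chi^{2}\theta\left[\theta F_{e}E+O(\eps^{2})\right].
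\end{align}
By Eq. \eqref{eqn:bloch}, the minimum of $\|\tau E+\theta F_{g}G\|^{2}$ is $|\theta F_{g}|^{2}P+O(\eps^{3})$, and $\tau=-\Lambda F_{g}$ attains this value.
The terms with $\ell(Y)$ add $O(\eps^{3})$ by Eq. \eqref{eqn:orth}, and the sum in Eq. \eqref{eqn:sum} is $O(\bar{g}^{6}\eps^{4})$.
Dividing by $n^{2}$ proves Eq. \eqref{eqn:fourth}.

Now let $F_{g}=F_{e}=0$.
Inserting Eqs. \eqref{eqn:src1} and \eqref{eqn:src2} into Eq. \eqref{eqn:lyap} gives
\begin{equation*}
\|\ell(Y)\|^{2}=|\theta|^{2}P\Big[\bar{\gamma}\|\Phi\|^{2}+\bar{g}^{2}\sum_{j}b_{j}^{2}\|\Phi_{j}\|^{2}\Big]+O(\eps^{7/2}).
\end{equation*}
By Eq. \eqref{eqn:orth},
\begin{equation*}
\frac{\|GM^{2}\|^{2}}{|c\chi|^{4}|\theta|^{2}}=|\tau|^{2}(E,E)+\|\ell(Y)\|^{2}+O(\eps^{2}|\tau|+\eps^{7/2}).
\end{equation*}
No choice of $\tau$ lowers this below $\|\ell(Y)\|^{2}-O(\eps^{7/2})$.
Any $\tau=O(\eps^{2})$ attains that value, and this is the condition \eqref{eqn:alpha}.
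Multiplying Eq. \eqref{eqn:exact} by $m_{j}$ and using Eqs. \eqref{eqn:jumps} and \eqref{eqn:src2} gives
\begin{equation*}
GM^{2}m_{j}=c^{3}\chi^{2}\theta^{2}\left[b_{j}\Phi_{j}(0)E+O(\eps)\right].
\end{equation*}
Finally, $\|EM^{2}\|^{2}=O(\bar{g}^{4}\eps^{6})$.
Equation \eqref{eqn:sum} now yields $\gtwo=|\theta|^{4}\mathcal{W}/P+O(\eps^{11/2})$.
Since $\mathcal{W}\asymp\eps$ by Appendix \ref{app:bound}, this is Eq. \eqref{eqn:fifth}.

\emph{Dephasing.}
Add a jump operator $\sqrt{2\gamma_{\phi}}\,\sigma^{\dagger}\sigma$, with $\gamma_{\phi}$ and $\gamma>0$ fixed.
This shifts $\lambda$ by $\gamma_{\phi}/\kappa$ and leaves Eq. \eqref{eqn:apriori} unchanged.
It adds $O(\eps^{1/2})$ to the bound \eqref{eqn:stable} on $Y$, and the Bloch equations still give a qubit population of order one.
At $\zeta=-a$, Eq. \eqref{eqn:sum} then gives $\gtwo=O(\eps^{3})=O(n^{3/2})$.

\section{Solution of the blockade conditions}
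\label{app:designs}
Any $h=\sum_{j}h_{j}e^{-p_{j}s}$ with $\int h=1$ and $\mathrm{Re}\,p_{j}=1/2$ is realized by the array
\begin{equation}
\chi=\frac{1}{\sum_{j}|h_{j}|},\quad b_{j}^{2}=\chi|h_{j}|,\quad v_{j}=b_{j}e^{i\arg h_{j}}.
\label{eqn:realize}
\end{equation}
It thus suffices to construct the Laplace transform $\hat{S}(q)$.
We obtain $J_{1}$ from Parseval's formula, and $-2J_{2}$ by differentiating $J_{1}$ with respect to a shift of $q$.

\emph{Two spheres.}
Take $\hat{S}=(q+\beta)/(q^{2}+q+w)$ and put $z=w+\beta^{2}$.
Then
\begin{gather*}
I_{1}=\frac{\beta}{w},\qquad I_{2}=\frac{\beta-w}{w^{2}},\qquad J_{1}=\frac{z}{2w},\\
J_{2}=\frac{z(2w+1)-w(1+2\beta)}{4w^{2}},
\end{gather*}
and therefore
\begin{align*}
2w^{2}(F_{e}+F_{g})&=z^{2}+8z-4\beta(z+2),\\
4w^{2}F_{e}&=z^{2}-2z-w(4z-2-4\beta).
\end{align*}
The first expression vanishes for
\begin{equation*}
\beta=\frac{z(z+8)}{4(z+2)},\qquad w=\frac{z(64-z^{3})}{16(z+2)^{2}}.
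\end{equation*}
The second then vanishes if
\begin{equation*}
(64-z^{3})(3z^{2}-2z-4)=16(z-2)(z+2)^{3},
\end{equation*}
which is Eq. \eqref{eqn:quartic}.
The quartic changes sign between $2.29$ and $2.30$.
At its root, $\beta\approx1.3754$ and $w\approx0.4036>1/4$, so $p_{1,2}=1/2\pm i\sqrt{w-1/4}$.
We have $S=\sum_{j}S_{j}e^{-p_{j}s}$ with $S_{1,2}\approx1/2\pm1.1168i$.
Equation \eqref{eqn:realize} with $h_{j}=p_{j}S_{j}$ gives Eq. \eqref{eqn:two}.
The quoted norm is the integral of the square of
\begin{align*}
\Phi={}&4\sum_{j}\frac{S_{j}}{p_{j}}\Big(s-a-I_{1}+\frac{1}{p_{j}}\Big)e^{-p_{j}s}\\
&+4\sum_{j,k}S_{j}S_{k}\Big[\frac{1}{p_{j}p_{k}}-\frac{1}{(p_{j}+p_{k})^{2}}\Big]e^{-(p_{j}+p_{k})s}.
\end{align*}

\emph{Three spheres.}
The conditions $a=F_{e}=F_{g}=0$ are invariant under a rescaling of time.
In units where $I_{1}=1$, they read $J_{1}=1$ and $I_{2}=J_{2}=1/2$.
Take
\begin{equation*}
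\hat{S}=\frac{k_{3}q^{2}+\beta_{1}q+\beta_{0}}{k_{3}q^{3}+k_{2}q^{2}+k_{1}q+k_{0}}.
\end{equation*}
For a stable denominator,
\begin{equation*}
J_{1}=\frac{k_{0}k_{1}k_{3}+(\beta_{1}^{2}-2\beta_{0}k_{3})k_{0}+\beta_{0}^{2}k_{2}}{2k_{0}(k_{1}k_{2}-k_{0}k_{3})}.
\end{equation*}
The choice $\beta_{0}=k_{0}=1$ and $\beta_{1}=k_{1}-1/2$ gives $I_{1}=1$ and $I_{2}=1/2$.
The conditions on $J_{1}$ and $J_{2}$ become
\begin{gather*}
k_{1}k_{3}=\beta_{1}(2k_{2}-\beta_{1}),\\
4k_{2}^{2}+(6k_{1}^{2}-6k_{1}+1)k_{2}=4k_{1}\beta_{1}^{2}.
\end{gather*}
Taking the positive root makes $k_{2}$ and $k_{3}$ continuous functions of $k_{1}$.

The three poles are distinct and share the real part $-k_{2}/(3k_{3})$ if
\begin{equation*}
2k_{2}^{3}-9k_{1}k_{2}k_{3}+27k_{3}^{2}=0,\qquad 3k_{1}k_{3}>k_{2}^{2}.
\end{equation*}
The first expression is approximately $0.008$ at $k_{1}=1.69$ and $-0.007$ at $k_{1}=1.70$, so it has a zero in between.
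Throughout this interval $0.83<k_{2}<0.86$ and $k_{1}k_{3}>0.54$, so the inequality holds and the common real part is negative.
An exact solution therefore exists, with $(k_{1},k_{2},k_{3})\approx(1.6954,0.8458,0.3499)$.
Rescaling time to make $\mathrm{Re}\,p_{j}=1/2$ and using Eq. \eqref{eqn:realize} gives the array in the main text.

\section{Lower bound on the jump contribution}
\label{app:bound}
The Cauchy--Schwarz inequality gives $|h|\leq1/|\chi|$.
Measure $s$ and $y$ in units of $|\chi|$, and $\Phi$ in units of $|\chi|^{2}$.
This preserves Eq. \eqref{eqn:Phi}, makes $|Q'|\leq1$, and divides $\|\Phi\|^{2}$ by $|\chi|^{5}$.
It remains to bound $\|\Phi\|$ below by an absolute constant.

Set $\eta=1/40$, $l=\eta/12$ and $I=\eta^{3}/3$.
Since $Q(\infty)=1$, there is an $s_{*}$ with $\int_{0}^{s_{*}}|Q|^{2}=I$.
All integrals and norms below are over $[0,s_{*}]$.
On this interval $|Q|\leq\eta$, because $Q(0)=0$ and $|Q'|\leq1$ would otherwise force a larger integral.
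Hence $\mathrm{Re}\,y'\leq-0.95$ and $|y'|\leq1.05$.

Let $s_{0}$ minimize $|\mathrm{Re}\,y|$ on the interval, and let $d(s)$ be the distance from $s$ to $\{s_{0},s_{*}\}$.
Then $|y|\geq d/2$.
Define
\begin{equation*}
\omega=\min(1,d/l)^{2},\quad \mu=\frac{1}{\max(l,d)},\quad \psi=\frac{\omega Q^{*}}{y}.
\end{equation*}
The function $\psi$ is Lipschitz and vanishes at both endpoints.
The function $d$ has at most three linear pieces, so
\begin{equation*}
\int(1-\omega)\leq2l,\qquad \|\mu\|^{2}\leq6/l.
\end{equation*}
Pointwise, $|\psi|\leq2\mu|Q|$.
Differentiating the three factors of $\psi$ gives $|\psi'|\leq(48+2+51)\mu$.

Multiply $yQ=\Phi'/4+\int_{0}^{s}Q^{2}$ by $\psi$ and integrate by parts:
\begin{equation*}
\int\omega|Q|^{2}\leq\frac{1}{4}\|\Phi\|\,\|\psi'\|+I\int|\psi|.
\end{equation*}
The left side is at least $I-2l\eta^{2}=I/2$.
On the right, $\int|\psi|\leq2\sqrt{6I/l}=2\sqrt{24}\,\eta<1/4$.
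Therefore
\begin{equation*}
\|\Phi\|\geq\frac{I}{101\sqrt{6/l}},
\end{equation*}
which proves Eq. \eqref{eqn:bound}.
The resulting $c_{0}$ is very small, and we have not tried to optimize it.

\end{document}
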